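\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\operatorname{E}}

\begin{document}

\title{A Short Refutation of the Generalized Linial-Nisan Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aaronson conjectured that almost $k$-wise independent distributions fool
constant-depth circuits, and then disproved the conjecture with a depth-three
circuit of quadratic size. We prove his theorem, with all of its parameters,
from one union bound and one exact formula. The example is Aaronson's, on a
slightly longer input. Its analysis now takes about a dozen lines and needs no
coupling, inverse process, or Poisson approximation.

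The new proof also raises the distinguishing bias from a constant to $1-o(1)$.
A variant of it shows that the conjecture stays false, for polynomial-size
circuits of depth three, when the error is required to be $n^{-c}$ for an
arbitrarily large constant $c$.
\end{abstract}

\section{Introduction}

If every $k$ bits of a random string look uniform, must the whole string look
uniform to a small constant-depth circuit? The answer depends on what we demand
of the $k$ bits.

\begin{enumerate}
\item[(1)] If they are \emph{exactly} uniform, then polylogarithmic $k$
suffices. This was conjectured by Linial and Nisan \cite{ln}, proved for depth
two by Bazzi \cite{bazzi} (see also Razborov \cite{razborov}), and proved in
general by Braverman \cite{braverman}.

\item[(2)] Aaronson \cite{aar:ph} proposed that, for $k=n^{\Omega(1)}$, a small
\emph{multiplicative} error in each probability should do no harm. This is the
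Generalized Linial-Nisan (GLN) Conjecture. Its purpose was an oracle separation
of $\mathsf{BQP}$ from $\mathsf{PH}$, which Raz and Tal \cite{raztal} later
obtained by other means.

\item[(3)] Aaronson \cite{aar:gln} refuted the GLN Conjecture at depth three.

\item[(4)] Alekseev, G\"o\"os, Guan, Maystre, Riazanov, Sokolov, and Yuan
\cite{dnf} refuted it at depth two, with a different construction.
\end{enumerate}

Our subject is the quantitative statement behind (3), namely Theorem 10 of
\cite{aar:gln}:

\begin{quotation}
\noindent\textit{A depth-three circuit of size $O(n^2)$ and bottom fanin
$O(\log n)$ can tell the uniform distribution on $n$ bits from an
$O((k\log^2 n)/n)$-almost $k$-wise independent one, with constant bias.}
\end{quotation}

We keep Aaronson's example, which he credits in part to work of Beame and
Machmouchi \cite{bm}. The input is a list of words, the circuit checks whether
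every possible word occurs, and the distribution hides a random word from the
list. What we replace is the analysis, which in \cite{aar:gln} has two main
components.

The first is a pair of couplings. The distribution is defined by erasing a word
from a uniform list, and this gives a lower bound on the probability of a term.
For the upper bound, a second process puts a missing word back. An argument
about histograms and symmetric distributions then shows that the second process
inverts the first. We avoid all of this by noticing that, \emph{once the hidden
word is fixed, the entries of the list are independent}. The marginals therefore
have a closed form, equation (\ref{ratio}) below, from which both bounds can be
read off.

The second component is the Poisson limit law for the coupon collector, needed
because the list length sits exactly at the threshold for seeing every word. We
lengthen the list by a constant factor, after which a union bound suffices.

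Both observations are elementary, but we know of no earlier written proof along
these lines.

\subsection{Further Implications}

The longer list improves the bias from $1/e-o(1)$ to $1-o(1)$ at no cost. In
addition, the closed form suggests how to shrink the error: hide a different
word at each position, and choose the hidden words $t$-wise independently. For
constant $t$, this raises the error to the $t^{th}$ power, while the circuit
keeps depth three and polynomial size.

\subsection{Organization}

Section \ref{BACKGROUND} fixes the definitions, and Section \ref{COUNTER}
contains the entire proof of Aaronson's theorem. Section \ref{ERROR}, on which
that proof does not depend, treats smaller errors. Section \ref{DISC} comments
on the limits of the argument.

\section{Background\label{BACKGROUND}}

Our circuits consist of AND and OR gates of unbounded fanin, applied to input
bits and their negations. The \emph{size} is the number of wires, and the
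\emph{bottom fanin} is the largest fanin in the layer next to the inputs.
Logarithms are to base $2$, and $\cU$ is the uniform distribution on
$\{0,1\}^n$. A \emph{$k$-term} is an event that prescribes the values of $k$
specified bits. The definition and conjecture below are from \cite{aar:ph}.

\begin{definition}[almost $k$-wise independence]
A distribution $\cD$ on $\{0,1\}^n$ is $\varepsilon$-almost $k$-wise
independent if
\[
(1-\varepsilon)\Pr_{\cU}[C]\;\le\;\Pr_{\cD}[C]\;\le\;(1+\varepsilon)\Pr_{\cU}[C]
\qquad\text{for every $k$-term $C$.}
\]
\end{definition}

\begin{conjecture}[GLN Conjecture]\label{gln}
Whenever $\cD$ is $n^{-\Omega(1)}$-almost $n^{\Omega(1)}$-wise independent and
$f$ has a circuit of constant depth and size $2^{n^{o(1)}}$, the bias
$\left|\E_{\cD}[f]-\E_{\cU}[f]\right|$ tends to $0$.
\end{conjecture}

\section{The Counterexample\label{COUNTER}}

For an integer $m\ge1$, put
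\[
M:=2^m,\qquad N:=mM,\qquad n:=mN.
\]
We read an $n$-bit input as a list $X=(x_1,\ldots,x_N)$ of \emph{words}
$x_i\in\{0,1\}^m$. Let $f(X)=1$ if some word is missing from the list, and
$f(X)=0$ otherwise. To sample from $\cD$, pick a uniformly random word $y$, and
then draw $x_1,\ldots,x_N$ independently and uniformly from the other $M-1$
words.

\begin{lemma}\label{circuit}
The function $f$ has a depth-three circuit of size $O(Mn)$ and bottom fanin $m$.
\end{lemma}

\begin{proof}
We have $f(X)=\bigvee_{y}\bigwedge_{i=1}^{N}[x_i\ne y]$, and $[x_i\neq y]$ is an
OR of $m$ literals.
\end{proof}

\begin{lemma}\label{bias}
$\E_{\cD}[f]=1$ and $\E_{\cU}[f]\le(2/e)^m$.
\end{lemma}

\begin{proof}
Under $\cD$, the word $y$ is always missing. Under $\cU$, a union bound over the
words gives $\E_{\cU}[f]\le M(1-1/M)^N\le Me^{-m}=(2/e)^m$.
\end{proof}

\begin{lemma}\label{indep}
For each $k\le M/2$, the distribution $\cD$ is $2k/M$-almost $k$-wise
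independent.
\end{lemma}

\begin{proof}
Let $A$ be an event that prescribes the entire words at $k$ positions of the
list, and let $d\le k$ be the number of distinct words it prescribes. Under
$\cD$, the event is impossible if $y$ is one of these $d$ words, and it has
probability $(M-1)^{-k}$ given any other $y$. Under $\cU$, it has probability
$M^{-k}$. Therefore
\begin{equation}\label{ratio}
\frac{\Pr_{\cD}[A]}{\Pr_{\cU}[A]}=\frac{1-d/M}{(1-1/M)^k}.
\end{equation}
On the right, the numerator and the denominator both lie in $[1-k/M,\,1]$, the
latter by Bernoulli's inequality. So the ratio is at least $1-k/M$ and at most
$(1-k/M)^{-1}\le1+2k/M$. A $k$-term involves at most $k$ positions, so it is a
disjoint union of such events $A$ and obeys the same bounds.
\end{proof}

Since $m\le\log n$ and $n/\log^2n\le M\le n$, the three lemmas give the theorem.

\begin{theorem}\label{main}
The function $f$ has a circuit of depth $3$, size $O(n^2)$, and bottom fanin at
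most $\log n$. The distribution $\cD$ is $(2k\log^2n)/n$-almost $k$-wise
independent for all $k\le M/2$, and in particular for all $k\le n/(2\log^2n)$.
Yet
\[
\E_{\cD}[f]-\E_{\cU}[f]\ge1-(2/e)^m=1-o(1).
\]
Taking $k=\lfloor\sqrt n\rfloor$ shows that Conjecture \ref{gln} is false.
\end{theorem}

The range $k\le M/2$ is the one established in \cite[Lemma 9]{aar:gln}, and
there too the input length is indexed by $m$. Neither restriction
matters.\footnote{For an arbitrary length $n\ge2$, take the largest $m$ with
$m^22^m\le n$, and append independent uniform bits that $f$ ignores. They
contribute a factor of $1$ to each ratio, and $n<8m^2M$, so the error is still
$O((k\log^2n)/n)$.

For $k>M/2$, the allowed error $2k/M$ exceeds $1$, and the statement becomes
trivial: conditioning $\cU$ on the first bit being $1$ gives a $1$-almost
$k$-wise independent distribution. The OR of $f$ with the first bit
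distinguishes both that distribution and $\cD$ from $\cU$ with bias at least
$1/2-o(1)$, so one circuit serves for every $k$.}
Our $f$ is the negation of the surjectivity function used in \cite{aar:gln},
which affects only the sign of the bias.

\section{Implications for Smaller Error\label{ERROR}}

The two bounds $1$ and $1-k/M$ in Lemma \ref{indep} are the first two partial
sums of an inclusion-exclusion formula. With more independence among the hidden
words, we can use later partial sums. Recall the Bonferroni inequalities: for
any events $H_1,\ldots,H_k$, the sum
\[
B_j:=\sum_{S\subseteq[k],\ |S|\le j}(-1)^{|S|}\Pr\Big[\bigcap_{i\in S}H_i\Big]
\]
is at least $\Pr[\text{no $H_i$ occurs}]$ when $j$ is even, and at most this
probability when $j$ is odd. Combining these inequalities with limited
independence is a standard technique \cite{ln,eglnv}, as is obtaining limited
independence from random polynomials \cite{joffe}.

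\begin{theorem}\label{power}
Let $t,m\ge1$ be integers with $2tm\le M:=2^m$, and put $N:=2tmM$ and $n:=mN$.
There are a function $f_t$ and a distribution $\cD_t$ on $\{0,1\}^n$ such that:
\begin{enumerate}
\item[(i)] $f_t$ has a depth-three circuit of size $O(n^{2t+1})$ and bottom
fanin $m$;
\item[(ii)] $\E_{\cD_t}[f_t]-\E_{\cU}[f_t]\ge1-(2/e)^{2tm}$;
\item[(iii)] $\cD_t$ is $2(k/M)^t$-almost $k$-wise independent for all
$k\le M/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write the elements of the field $\mathbb{F}$ of order $M^2$ as $2m$-bit strings.
Since $N\le M^2$, we can fix distinct $\alpha_1,\ldots,\alpha_N\in\mathbb{F}$.
For each of the $M^{2t}$ polynomials $p$ over $\mathbb{F}$ of degree less than
$t$, let $y_i(p)$ be the word formed by the first $m$ bits of $p(\alpha_i)$. By
interpolation, when $p$ is uniformly random, any $t$ of the words $y_i(p)$ are
independent and uniform. Define
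\[
f_t(X):=\bigvee_p\bigwedge_{i=1}^N[x_i\ne y_i(p)].
\]
To sample from $\cD_t$, pick $p$ uniformly, and then draw each $x_i$
independently and uniformly from the words other than $y_i(p)$.

Part (i) is visible in the formula for $f_t$. For (ii), we have
$\E_{\cD_t}[f_t]=1$, while a union bound gives
$\E_{\cU}[f_t]\le M^{2t}(1-1/M)^N\le(2/e)^{2tm}$.

For (iii), let $A$ be the event that $x_i=z_i$ for all $i$ in some set of $k$
positions. Let $H_i$ be the event that $y_i(p)=z_i$, and let $q$ be the
probability that none of these $k$ events occurs. Conditioning on $p$ gives
\[
\frac{\Pr_{\cD_t}[A]}{\Pr_{\cU}[A]}=\frac{q}{(1-1/M)^k}.
\]
The $H_i$ are $t$-wise independent and have probability $1/M$ each. Hence
$B_{t-1}$ and $B_t$ take the same values as they would for $k$ fully independent
events of probability $1/M$. It follows that both $q$ and $(1-1/M)^k$ lie
between $B_{t-1}$ and $B_t$, so
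\[
\left|q-(1-1/M)^k\right|\le\binom{k}{t}M^{-t}\le(k/M)^t.
\]
As $(1-1/M)^k\ge1/2$, the ratio is within $2(k/M)^t$ of $1$. The same then holds
for every $k$-term, since it is a disjoint union of such events $A$.
\end{proof}

Given constants $c>0$ and $0<\delta<1$, choose an integer $t>c/\delta$ and let
$m$ grow. Then $M\ge n/(2t\log^2n)$, so $\cD_t$ is eventually $n^{-c}$-almost
$\lfloor n^{1-\delta}\rfloor$-wise independent. It is nevertheless distinguished
from uniform, with bias $1-o(1)$, by a depth-three circuit of polynomial size.

\section{Discussion\label{DISC}}

The short proof loses nothing in the range of $k$. Consider the term that sets
the first bit of each of $k$ words to $0$. Conditioning on the first bit of $y$
shows that its probability under $\cD$, divided by its probability under $\cU$,
is
\[
\frac12\left(1+\frac1{M-1}\right)^k+\frac12\left(1-\frac1{M-1}\right)^k.
\]
At $k=M/2$ this tends to $\cosh(1/2)>1$. So the error of $\cD$ is already a
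constant at $k=\Theta(n/\log^2n)$, and reaching $k=\Omega(n)$ with error $o(1)$
would take a different distribution.

We have reproved only the main theorem of \cite{aar:gln}. That paper goes on to
use the inverse process and the Poisson law in a random oracle separation, and
we make no claim to simplify its later sections. Nor does our argument apply to
depth two. It would be interesting to know whether the theorem of Alekseev et
al.\ \cite{dnf} has a proof as short as the one in Section \ref{COUNTER}.

\end{document}
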